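\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{Conj}{Conjecture}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}

\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\Om{\Omega}
\def\ii{{\rm i}}
\def\rl{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\RR{{\rm RR}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{On the sign regularity of the Wright function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and Simon proved that the Mittag-Leffler density is log-concave exactly for $\a\le\a_*=0.771667\ldots$ Log-concavity of $f$ is sign regularity of order two for the kernel $f(x+y)$, and we study the higher orders. For every $\b\ge0$, the Wright function $\phi(-\a,\b,-x)$ is sign reverse regular of all orders on the half-line if and only if $\a\le1/2$. For the Mittag-Leffler density, each sufficiently large order $n$ is characterized by a critical parameter $\a_n$, the first zero of a determinant of Gamma values, and $\a_n-1/2\sim 3\log n/(8n)$. We also find the exact power concavity exponent of this density for all $\a>\a_*$.
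\end{abstract}

\maketitle

\section{Introduction}

For $\a\in(0,1)$ and $\b\ge0$, consider the Wright function
\begin{equation}\label{Hankel}
f_{\a,\b}(x)=\phi(-\a,\b,-x)=\sum_{k\ge0}\frac{(-x)^k}{k!\,\Ga(\b-\a k)}=\frac1{2\pi\ii}\int_{\cH}y^{-\b}e^{y-xy^\a}\,dy,
\end{equation}
where $\cH$ is a Hankel contour. It is entire of order $1/(1-\a)$, and proportional to a probability density on $(0,\infty)$. The function $f_\a=f_{\a,1-\a}$ is the density of the Mittag-Leffler distribution. Ferreira and Simon \cite[Theorem B]{FS} proved that $f_\a$ is log-concave on $(0,\infty)$ if and only if $\a\le\a_*$, where $\a_*=0.771667\ldots$ is the root in $(0,1)$ of
\begin{equation}\label{star}
\frac1{\Ga(1-2\a)^2}=\frac1{\Ga(1-\a)\Ga(1-3\a)}\cdot
\end{equation}
They also obtained the log-concavity of $f_{\a,\b}$ for $\b\ge\a$, and for $\b=0$, $\a\le4/5$. We ask how much more than log-concavity is true below $\a_*$, and what is left of it above $\a_*$.

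Following Karlin \cite{Karl}, say that $f$ is sign reverse regular of order $n$, or $\RR_n$, if
$$(-1)^{k(k-1)/2}\det\,[f(x_i+y_j)]_{1\le i,j\le k}\ \ge\ 0$$
for all $k\le n$, $0<x_1<\dots<x_k$ and $0<y_1<\dots<y_k$. It is $\RR_\infty$ if this holds for all $n$. For a positive continuous function, $\RR_2$ is log-concavity. Set
$$\De_k(x)=(-1)^{k(k-1)/2}\det\,[f^{(i+j)}(x)]_{0\le i,j<k},$$
so that $\De_2=f'^2-ff''$. We will use the classical criterion of \cite[Chapter 2, \S2]{Karl}: a smooth $f$ is $\RR_n$ if $\De_1,\dots,\De_n$ are positive on $(0,\infty)$, and only if they are non-negative there. Our first result covers all parameters.

\begin{TheoA}
For $\a\in(0,1)$ and $\b\ge0$, the function $f_{\a,\b}$ is $\RR_\infty$ if and only if $\a\le1/2$. For $\a>1/2$, it is $\RR_n$ whenever $(n-1)(2\a-1)\le\min(\b,1/2)$.
\end{TheoA}

A few cases of the if part follow from earlier work. The function $f_{1/2}$ is Gaussian. The function $f_{1/3}$ is an Airy function, and the positivity of its determinants is part of the results of Clarkson, Loureiro and Van Assche \cite{CLV} on a discrete Painlev\'e equation. Simon \cite{TS} proved that the positive stable semigroup is totally positive of order $n$ in space-time when $1/\a$ is an integer or $\a<1/n$, and the semigroup identity then gives $\RR_n$ for $f_{\a,0}$. Our argument is different: it counts the complex zeroes of combinations of Wright functions in the variable $\b$.

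The only if part is harder, because the first order that fails tends to infinity as $\a\downarrow1/2$. For the Mittag-Leffler density we locate this failure exactly, which gives the higher order form of the theorem of Ferreira and Simon.

\begin{TheoB}
There exists $n_0$ such that for every $n\ge n_0$, the density $f_\a$ is $\RR_n$ if and only if $\a\le\a_n$, where $\a_n$ is the smallest root in $(0,1)$ of
\begin{equation}\label{crit}
\det\left[\frac1{\Ga(1-(i+j-1)\a)}\right]_{1\le i,j\le2\lfloor n/2\rfloor}=\ 0.
\end{equation}
Moreover, as $n\to\infty$,
$$\a_n=\frac12+\frac{3\log n-\log\log n+\log(64/3)+o(1)}{8n}\cdot$$
\end{TheoB}

For $n=2$, equation \eqref{crit} is \eqref{star}. So at large orders, as at order two, the property is decided at the single point $x=0$. Also, each large even order implies the next odd one. The proof gives no numerical value for $n_0$, and the exact thresholds for $3\le n<n_0$ are not determined here. For these orders Theorem A gives the sufficient condition $\a\le n/(2n-1)$.

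Theorem B and the only if part of Theorem A rest on a Riemann--Hilbert analysis \cite{FIK,Deift} of the polynomials orthogonal with respect to $\exp(s^{1/\a}-xs)$ on a complex contour. The case $\a=1/3$, $x=0$ was analysed by Dea\~no, Huybrechs and Kuijlaars \cite{DHK}. For $\a>1/2$ the branch point $s=0$ produces the sign changes. We handle it by inserting a pole in the outer parametrix, a device borrowed from work on the birth of a cut, such as that of Bertola and Lee \cite{BL}.

We finally turn to $\a>\a_*$. Recall that a positive $f$ is log-concave if and only if $f^{-\kappa}$ is convex for all $\kappa>0$.

\begin{TheoC}
Let $\a\in(\a_*,1)$ and $\kappa>0$. The function $f_\a^{-\kappa}$ is convex on $(0,\infty)$ if and only if
$$\kappa\ \ge\ \kappa_\a=\frac{\Ga(1-2\a)^2}{\Ga(1-\a)\Ga(1-3\a)}-1.$$
\end{TheoC}

The proof adapts the factorization by which Kwa\'snicki \cite{Kwas} established the bell-shape of stable densities. The last section contains an application to Mittag-Leffler functions and a conjecture.

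\section{Proof of Theorem A}

\subsection{The sufficient conditions}
The property $\RR_n$ is preserved by pointwise limits, so it is enough to prove the following.

\begin{Propo}\label{Pos}
If $\b>0$ and $(n-1)(2\a-1)<\min(\b,1/2)$, then the determinant $\De_n$ of $f_{\a,\b}$ is positive on $[0,\infty)$.
\end{Propo}

We need a bound on the number of zeroes of certain entire functions. Let $F(s)=P(s)(1+as)^{-K}$, where $a>0$, $K\ge0$ is an integer, and $P$ is a real polynomial of degree $d$ with $P(0)\ne0$. Put
\begin{equation}\label{G}
G(w)=\frac1{2\pi\ii}\int_{\cH}e^yy^{w-1}F(y^\a)\,dy,\qquad \Phi(w)=\int_0^\infty e^{-r}r^{w-1}F(e^{\ii\pi\a}r^\a)\,dr.
\end{equation}
On $(0,\infty)$ write $\Phi=\varrho e^{\ii\chi}$ with $\varrho,\chi$ real and analytic, where $\varrho$ may change sign. Since $w\Phi(w)\to F(0)$ as $w\to0$, we can take $\chi(0+)=0$. Collapsing $\cH$ onto the negative axis gives, for $w>0$,
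\begin{equation}\label{sine}
\pi G(w)=\varrho(w)\sin(\pi\Theta(w)),\qquad\Theta(w)=w+\chi(w)/\pi.
\end{equation}

\begin{Lemm}\label{Count}
Let $0=u_0<u_1<\dots<u_k$ with $k\ge1$, and set $g_i=u_i-u_{i-1}$ and $\delta_i=\Theta(u_i)-\Theta(u_{i-1})$. Let $Z$ be the number of zeroes of $G$ in $\CC\setminus(u_k,\infty)$, with multiplicity, and $S(\varrho)$ the number of sign changes of $\varrho$. Then
$$Z+S(\varrho)\ \le\ d\max(1,2\a)+\sum_{i=1}^k\big(\delta_i-2(\delta_i-g_i)_+\big).$$
\end{Lemm}

We first deduce Proposition \ref{Pos}. The set of triples $(\a,\b,x)$ under consideration is connected, and $\De_n>0$ in the Gaussian case $\a=\b=1/2$. So we only have to show that $\De_n(x)\ne0$. Suppose that $\De_n(x)=0$ and put $m=n-1$. By \eqref{Hankel}, there is a real polynomial $P\ne0$ of degree at most $m$ such that the function $G_\infty$ defined by \eqref{G} with $F(s)=P(s)e^{-xs}$ vanishes at
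$$w_j=1-\b+\a j,\qquad j=0,\dots,m.$$
We have $G_\infty\not\equiv0$, since otherwise $f_{\a,\b}$ would solve $P(-d/dx)f=0$ and have order at most one.

Let $G_K$ correspond to $F(s)=(P(s)+1/K)(1+xs/K)^{-K}$. Lemma \ref{Count} applies to it for large $K$, the denominator being absent if $x=0$. As $|1+xs/K|^{-K}\le e^{C|s|}$ for $|\arg s|\le\pi\a$, we have $G_K\to G_\infty$ locally uniformly. By Hurwitz's theorem there are radii $\eta_K\to0$ such that $G_K$ has in $|w-w_j|<\eta_K$ as many zeroes as $G_\infty$ has at $w_j$.

Attach a point $u_i$ to each positive $w_j$. If $w_j$ is a multiple zero, take $w_j+\eta_K$; suppose this happens $e_1$ times. Otherwise take the unique nearby zero of $G_K$, which is real and simple. By \eqref{sine}, at such a point either $\Theta$ is an integer or $\varrho$ changes sign; suppose the latter happens $e_2$ times. Then
$$Z+S(\varrho)\ \ge\ m+1+e_1+e_2.$$
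On the other hand, $\delta-2(\delta-g)_+$ is at most $(2g-1)_+$ if $\delta$ is an integer, and at most $g\le(2g-1)_++1/2$ in any case. Each of the $e_1+e_2$ exceptional points affects at most two increments. Hence
$$m+1\ \le\ m\max(1,2\a)+\sum_i(2g_i-1)_+.$$
If no $w_j$ is positive, take instead a single point $u_1>0$; this gives the same inequality with the sum replaced by $u_1$, which is arbitrarily small.

Now let $K\to\infty$. If $\b<1$, the limiting gaps are $1-\b$ and $m$ gaps equal to $\a$. If $\b\ge1$, there are at most $m$ gaps and none exceeds $\a$. In all cases
$$1\ \le\ 2m(2\a-1)_++(1-2\b)_+,$$
that is $m(2\a-1)_+\ge\min(\b,1/2)$. This contradicts the assumption. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{Count}.} Write $F(s)=\sum_{j\ge0}a_js^{d-K-j}$ near infinity, with $a_0\ne0$ and $|a_j|\le C^{j+1}$. Taking $\cH$ far from the origin and integrating termwise,
$$G(w)=\sum_{j\ge0}\frac{a_j}{\Ga(\zeta+\a j)},\qquad\zeta=1-w-\a(d-K).$$
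Suppose ${\rm dist}(\zeta,\ZZ)\ge1/2$. By the Stirling and reflection formulas, $\Ga(\zeta)/\Ga(\zeta+b)$ is bounded uniformly in $\zeta$ and $b\in[0,1]$, and it tends to zero as $|\zeta|\to\infty$ for each $b>0$. Since $|\zeta(\zeta+1)\cdots(\zeta+l-1)|\ge4^{-l}\,l!$, we also have $|\Ga(\zeta)/\Ga(\zeta+\a j)|\le C^{j+1}/\lfloor\a j\rfloor!$. By dominated convergence, $\Ga(\zeta)G(w)\to a_0$. Rouch\'e's theorem shows that for large integers $J$, the function $G$ has exactly $J$ zeroes in the disc $|w+\a(d-K)|<J+1/2$.

As $w\to+\infty$ we have $\Phi(w)\sim a_0e^{\ii\pi\a(d-K)}\Ga(w+\a(d-K))$, so that
$$\chi(\infty)/\pi=\a(d-K)-N$$
for some integer $N$. At the right end of the disc, $\Theta=J+1/2-N+o(1)$. By \eqref{sine}, at least $J-N-\lfloor\Theta(u_k)\rfloor$ of the $J$ zeroes lie in $(u_k,\infty)$. Therefore
\begin{equation}\label{ZN}
Z\ \le\ N+\Theta(u_k)=N+\sum_i\delta_i.
\end{equation}

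It remains to bound $N$. For an analytic function $U=\varrho_Ue^{\ii\chi_U}\not\equiv0$ on $(0,\infty)$, set
$$\cV(U)=S(\varrho_U)+\frac{{\rm Var}(\chi_U)}\pi=\frac1\pi\int_0^\pi S\big(\Im(e^{-\ii\omega}U)\big)\,d\omega.$$
The equality is Banach's indicatrix formula for the total variation. By Descartes' rule, a Mellin transform does not increase the number of sign changes. Applying this for each $\omega$ gives $\cV(\Phi)\le\cV(F(e^{\ii\pi\a}\,\cdot))$.

The functional $\cV$ is subadditive on products. The denominator of $F$ contributes $K\a$. A factor $s-s_0$ of $P$ contributes $1-\omega_0/\pi$, where $\omega_0\in[0,\pi]$ is the angle between $s_0$ and $e^{\ii\pi\a}$. The angles for $s_0$ and $\bar s_0$ add up to at least the angle between $e^{\ii\pi\a}$ and $e^{-\ii\pi\a}$, which is $2\pi\min(\a,1-\a)$. Since $P$ is real, we get
$$S(\varrho)+{\rm Var}(\chi)/\pi\ \le\ d\max(\a,1-\a)+K\a.$$
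Finally, ${\rm Var}(\chi)+\chi(\infty)$ is twice the positive variation of $\chi$, hence at least $2\pi\sum_i(\delta_i-g_i)_+$. Thus
$$N+S(\varrho)\ \le\ d\max(1,2\a)-2\sum_i(\delta_i-g_i)_+,$$
and \eqref{ZN} concludes the proof. \qed

\subsection{The only if part}
Let $\a>1/2$, and set
$$p=1/\a\in(1,2),\qquad\eps=2-p,\qquad\theta=1-p(1-\b)>-1.$$
For $t\in\rl$, introduce the measure $\sigma(du)=\pi^{-1}p\sin(\pi\eps)\,(u+t)_+^{p-1}du$. It satisfies
\begin{equation}\label{power}
p(z-t)^{p-1}=\int\Big(\frac1{u+t}-\frac1{z+u}\Big)\sigma(du),\qquad z\notin(-\infty,t].
\end{equation}
Define
$$I(t)=\int\Big(1-\frac u{\sqrt{1+u^2}}\Big)\sigma(du),\qquad X(t)=\int\Big(\frac1{u+t}-\frac1{\sqrt{1+u^2}}\Big)\sigma(du).$$
We have $X(0)>0$. For $t<0$ we have $I(t)\le I(0)$, and $X(t)\ge p|t|^{p-1}$ by \eqref{power}. For $t>0$, the substitution $u+t=tv$ shows that $t^{1-p}X(t)$ decreases to $-\infty$. So $X$ has a unique zero $t_0>0$. Given $n$ and $t\le t_0$, put
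$$c=(2n/I(t))^\a,\qquad x=c^{p-1}X(t).$$
Every $x\ge0$ is obtained in this way, and $x=0$ corresponds to $t=t_0$.

We consider sequences of parameters with $n\to\infty$ and $t\to t_*$, in one of two regimes:
\begin{itemize}
\item[(a)] $\a$ and $\b$ are fixed, and $t_*>0$;
\item[(b)] $\b=1-\a$, that is $\theta=0$, and $0<\eps\le2\log n/n$; here $t_*=-\infty$ is allowed.
\end{itemize}
The second regime will serve for Theorem B. Since the estimates below hold along all such sequences, extraction of subsequences makes them uniform in $(\eps,t)$ in regime (b).

Fix a smooth arc $\gamma$ from $-\ii$ to $\ii$, symmetric about the real axis and running through $\{\Re z>0,\,|\Im z|<1\}$, which crosses the real axis once, to the right of $t_0$ and at a distance bounded below. Let $\mathcal C$ be $\gamma$ together with the rays $\pm\ii[1,\infty)$, oriented upwards. The substitution $y^\a=c(z-t)$ in \eqref{Hankel} shows that $\De_k(x)$ is a positive multiple of $(-1)^{k(k-1)/2}\tau_k$, where
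$$\tau_k=\det\left[\frac1{2\pi\ii}\int_{\mathcal C}z^{i+j}e^{nV(z)+\psi(z)}dz\right]_{0\le i,j<k},$$
$$V(z)=\frac2I\big((z-t)^p-(z-t)X\big),\qquad\psi(z)=-\theta\log(z-t).$$
Let $r(z)=\sqrt{1+z^2}$ be cut along $\gamma$, with $r(z)\sim z$ at infinity. Note that $r<0$ on $(-\infty,t]$. Define
$$M(z)=\frac2I\int\frac{\sigma(du)}{(z+u)\sqrt{1+u^2}},\qquad\Om(z)=\int_\ii^zr(y)M(y)\,dy,$$
$$q=t+\sqrt{1+t^2},\qquad E(t)=2\log q-2(1-\a)\frac XI\sqrt{1+t^2}.$$
The density of $\sigma$ is H\"older continuous, so $M$ extends continuously to the closed upper half-plane.

\begin{Lemm}\label{Phase}
{\em (i)} One has $\Om=V+2g-\ell$, where $g(z)=\log z+O(1/z)$ at infinity, $e^g$ is holomorphic off $\gamma$ and real on the real axis, and $e^\ell<0$. Moreover $\Re\Om(t)=-E(t)$.

{\em (ii)} One has $\Re M>0$ on the closed first quadrant, and $\Im M<0$ for $\Im z>0$. The function $y^2\Re M(\ii y)$ increases on $(0,\infty)$.

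{\em (iii)} In regime {\em (b)}, $t_0=\eps+O(\eps^2)$, so that $t_*\le0$. If $t_*$ is finite then $I\to1$. In all cases $M\to4$ uniformly on compact subsets of the closed upper half-plane.
\end{Lemm}

Let $L$ be a large constant. Put $\Sigma=[0,t]$ in regime (a) and $\Sigma=[-L,t]$ in regime (b), the latter being empty if $t<-L$. The Szeg\H{o} function
$$D(z)=\exp\left(\frac{r(z)}{2\pi\ii}\int_\gamma\frac{\psi(y)\,dy}{r_+(y)(y-z)}\right)$$
satisfies $D_+D_-=e^\psi$ on $\gamma$, where $+$ denotes the left side. It is bounded away from zero and infinity, and positive on the real axis. The quantity that governs the signs is
$$\La=\frac{(-1)^{n-1}D(t)^2}{2\pi(1+t^2)}\int_\Sigma e^{-n\Re\Om(z)}(t-z)^\theta\sin\big(\pi\theta+c^p(t-z)^p\sin(\pi\eps)\big)\,dz.$$
By Lemma \ref{Phase}, the derivative $(\Re\Om)'=-\sqrt{1+z^2}\,\Re M$ is negative on $\Sigma$, and bounded away from zero and equicontinuous along the sequence. So Laplace's method applies, with $t-z$ of order $1/n$ and $c^p=2n/I$. In regime (a) it gives
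\begin{equation}\label{La}
\La\ \sim\ (-1)^n\,C\,n^{-\nu}e^{nE(t)},
\end{equation}
where $\nu=\theta+1$ if $\theta\notin\ZZ$ and $\nu=\theta+p$ otherwise, and the sign of $C\ne0$ depends on $\theta$ only. In regime (b), $\La$ is exponentially small if $t_*<0$. If $t_*=0$, then since $n^\eps\to1$,
\begin{equation}\label{Lb}
(-1)^{n-1}\La\ \sim\ n\eps\,e^{nE(t)}\int_0^\infty v^pe^{-4nv}dv\ \sim\ \frac{\eps\,e^{nE(t)}}{32\,n^2}\cdot
\end{equation}

\begin{Lemm}\label{Asym}
In either regime, suppose that $-1/2\le\La\le10$. Then $\De_n(x)\ne0$ for large $n$, and there are $C_n^\pm>0$ such that
$$\frac{\De_{n\pm1}(x)}{\De_n(x)}=C_n^\pm\big(1-q^{\pm2}\La+O(1/n)\big).$$
\end{Lemm}

This settles Theorem A. Indeed, $E(t_0)>0$ and $E(t_1)<0$ for a small $t_1>0$. By \eqref{La} and continuity, for all large $n$ of a suitable parity there is $t\in(t_1,t_0)$ with $\La=2$. Since $q>1$, Lemma \ref{Asym} gives $\De_n(x)\De_{n+1}(x)<0$ along a subsequence. So $f_{\a,\b}$ is not $\RR_\infty$. \qed

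\medskip

\noindent{\bf Proof of Lemma \ref{Phase}.} (i) Let $\rho(z)=r(z)-z$. By \eqref{power} and $r(-u)=-\sqrt{1+u^2}$,
$$r(z)M(z)-V'(z)=\frac2I\int\frac{\rho(z)-\rho(-u)}{z+u}\,\frac{\sigma(du)}{\sqrt{1+u^2}}\cdot$$
Since $\rho$ is a Cauchy integral over $\gamma$, the divided difference is holomorphic off $\gamma$ and equals $-\rho(-u)/z+O(|z|^{-2}(1+|u|)^{-1})$ at infinity. By the definition of $I$, the right-hand side is $2/z+O(z^{-2})$. We call it $2g'$, and this gives the decomposition of $\Om$. Next we claim that
$$\Om=\a(z-t)\,rM+2\log\frac{z+r}{\ii}-2(1-\a)\frac XI\,r.$$
We have $V-\a(z-t)V'=-2(1-\a)(z-t)X/I$. So the difference of the two sides is single-valued, holomorphic and bounded off $\gamma$, and its boundary values on $\gamma$ are opposite. Its quotient by $r$ is then entire and vanishes at infinity, which proves the claim. It follows that $\Re\Om(t)=-E(t)$, and that $e^{\Om}<0$ for large real $z$, whence $e^\ell<0$.

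(ii) Write $M(z)=\int\mu(u)(z+u)^{-1}du$ with $\mu\ge0$. The sign of $\Im M$ is clear, and
$$\Re M(\xi+\ii y)=\int_0^\infty\frac{v\,(\mu(v-\xi)-\mu(-v-\xi))}{v^2+y^2}\,dv.$$
For $\xi\ge0$ the numerator is non-negative, because $(u+t)_+^{p-1}$ is non-decreasing and $|v-\xi|\le v+\xi$. It is positive for large $v$. Both remaining assertions follow.

(iii) We have $X(t)=\pi^{-1}p\sin(\pi\eps)(H(t,p)-t/\eps)$, where
$$H(t,p)=\int_0^\infty\Big(v^{p-2}-\frac{v^{p-1}}{\sqrt{1+(v-t)^2}}+t\,v^{p-3}{\bf 1}_{\{v>1\}}\Big)dv$$
is smooth near $(0,2)$, with $H(0,2)=1$. Hence $t_0=\eps+O(\eps^2)$. Likewise $I(t)=\pi^{-1}p\sin(\pi\eps)(1/(2\eps)+O(1))\to1$ for bounded $t$.

The density of $2\sigma/I$ tends to zero locally in H\"older norm: it is $O(\eps)$ if $t_*$ is finite, and it eventually vanishes on compact sets if $t_*=-\infty$. The integral of $1-u/\sqrt{1+u^2}$ against $2\sigma/I$ equals 2. Since
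$$\frac1{(z+u)\sqrt{1+u^2}}\ \sim\ 2\Big(1-\frac u{\sqrt{1+u^2}}\Big),\qquad u\to\infty,$$
locally uniformly in $z$, we get $M\to4$. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{Asym}.} Write $\sigma_3={\rm diag}(1,-1)$ and $\mathcal L(a)=\mat10a1$. We look for a matrix $Y$, holomorphic off $\mathcal C$, with
$$Y_+=Y_-\mat1{e^{nV+\psi}}01\ \text{ on }\mathcal C,\qquad Y=\big({\rm Id}+Y^{(1)}/z+O(z^{-2})\big)z^{n\sigma_3}\ \text{ at infinity}.$$
By \cite{FIK}, this problem is solvable if and only if $\tau_n\ne0$, and then $Y^{(1)}_{12}=-\tau_{n+1}/\tau_n$ and $Y^{(1)}_{21}=-\tau_{n-1}/\tau_n$. Set
$$T=e^{-n\ell\sigma_3/2}\,Y\,e^{-ng\sigma_3}e^{n\ell\sigma_3/2}={\rm Id}+T^{(1)}/z+\cdots$$
Since $e^\ell<0$, the ratios $\De_{n+1}/\De_n$ and $\De_{n-1}/\De_n$ are positive multiples of $-T^{(1)}_{12}$ and $T^{(1)}_{21}$ respectively. The jump of $T$ is $\mat1{e^{n\Om+\psi}}01$ on the two rays. On $\gamma$, where $\Om_++\Om_-=0$, it is
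$$\mathcal L(e^{-n\Om_--\psi})\mat0{e^\psi}{-e^{-\psi}}0\mathcal L(e^{-n\Om_+-\psi}).$$

\smallskip

{\em Opening the lens.} Take as right lip the broken line through $-\ii$, $L-\ii$, $L+\ii$, $\ii$. The left lip is the segment $[-\ii,\ii]$ in regime (a), and the mirror image of the right lip in regime (b). In both regimes $M$ and $\Om$ converge locally uniformly, up to the cuts. We check the sign of $\Re\Om$ for the limits, in the upper half-plane by symmetry, using Lemma \ref{Phase} (ii) and (iii).

On $(\ii,L+\ii]$ we have $\arg r\in(0,\pi/4)$ and $\arg M\in(-\pi/2,0]$, so $\Re\Om>0$. The same holds on $[L,L+\ii]$ for $L$ large, by the growth of $\Om$. On the left lip, in regime (a),
$$\Re\Om(\ii y)=-\int_y^1\sqrt{1-v^2}\,\Im M(\ii v)\,dv>0,\qquad0\le y<1.$$
In regime (b) the limit of $M$ is constant, and positivity on the left lip follows by reflection. On the ray,
$$\Re\Om(\ii y)=-\int_1^y\sqrt{v^2-1}\,\Re M(\ii v)\,dv\ \le\ -\Re M(\ii)\int_1^y\frac{\sqrt{v^2-1}}{v^2}\,dv.$$
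This bound holds for each term of the sequence. So away from $\pm\ii$ we have $|e^{n\Om}|\le|z|^{-\delta n}$ on the rays, for some $\delta>0$.

Let $S=T\mathcal L(-e^{-n\Om-\psi})$ between the left lip and $\gamma$, let $S=T\mathcal L(e^{-n\Om-\psi})$ between $\gamma$ and the right lip, and let $S=T$ elsewhere. The jump of $S$ on $\gamma$ is the middle factor above. Its jumps on the lips and rays are exponentially close to ${\rm Id}$ away from $\pm\ii$. There is one more jump, on $\Sigma$ oriented to the right, equal to $\mathcal L(j)$ with
$$j=(e^{-n\Om-\psi})_--(e^{-n\Om-\psi})_+.$$
By Lemma \ref{Phase} (i), $j$ is $2\ii(-1)^{n-1}$ times the integrand in the definition of $\La$. Therefore
\begin{equation}\label{lam}
\lambda:=-\frac1{2\pi\ii}\int_\Sigma j(z)\,dz=-\frac{2(1+t^2)\La}{D(t)^2}\cdot
\end{equation}
Since $\La$ is bounded, the estimates leading to \eqref{La} and \eqref{Lb} show that $j$ is exponentially small outside any neighbourhood of $t_*$, and that
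\begin{equation}\label{mom}
\int_\Sigma(t-z)\,|j(z)|\,dz=O(1/n).
\end{equation}
If $t_*<0$, then $j$ and $\La$ are exponentially small throughout. In that case we replace $\La$ by 0 in what follows, and use no parametrix at $t$.

\smallskip

{\em The outer parametrix.} Let $\vartheta(z)=\frac\ii4\log\frac{z-\ii}{z+\ii}$, cut along $\gamma$ and vanishing at infinity. The matrix $N_0=\mat{\cos\vartheta}{-\sin\vartheta}{\sin\vartheta}{\cos\vartheta}$ has jump $\mat01{-1}0$ on $\gamma$. We have $\vartheta'=-1/(2(1+z^2))$ and $\tan\vartheta(t)=-q$. Let $v_1,v_2$ be the columns of $N_0(t)$, and set
$$N_1(z)=\Big({\rm Id}-\frac{2(1+t^2)\La}{1+\La}\,\frac{v_2v_1^{\top}}{z-t}\Big)N_0(z),\qquad N=D(\infty)^{\sigma_3}N_1D^{-\sigma_3}.$$
Then $\det N=1$, $N(\infty)={\rm Id}$, and $N$ has the jump of $S$ on $\gamma$. The second column of $N_1$ is regular at $t$, with value $v_2/(1+\La)$. The residue of the first column is $-2(1+t^2)\La$ times this value. By \eqref{lam}, the product $N\mathcal L(-\lambda/(z-t))$ is thus holomorphic at $t$. Using $1+t^2=(1+q^2)^2/(4q^2)$, the coefficient of $1/z$ at infinity has entries
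\begin{equation}\label{N1}
N^{(1)}_{12}=-\frac{D(\infty)^2}2\,\frac{1-q^2\La}{1+\La},\qquad N^{(1)}_{21}=\frac{D(\infty)^{-2}}2\,\frac{1-q^{-2}\La}{1+\La}\cdot
\end{equation}

\smallskip

{\em The local parametrices.} Near $\pm\ii$, the function $\Om-\Om(\pm\ii)$ is $(z\mp\ii)^{3/2}$ times a holomorphic function with a non-vanishing limit. By the above bounds on $\arg M$, the right lip, the ray and the left lip leave $\pm\ii$ strictly inside three consecutive sectors in which $\Re\Om$ has signs $+,-,+$. In small fixed discs around $\pm\ii$ we can therefore use the standard Airy parametrices \cite[Section 7.6]{Deift}; see also \cite{DHK}. They have exactly the jumps of $S$, and on the boundary circles they equal
$$N\,e^{\psi\sigma_3/2}\big({\rm Id}+O(1/n)\big)e^{-\psi\sigma_3/2},$$
where the error term does not involve $\psi$.

In a small fixed disc around $t_*$, take a smooth cut-off $\chi_0$ supported inside the disc and equal to 1 near $t_*$, and use the parametrix
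$$N\,\mathcal L\Big(k(z)-\frac\lambda{z-t}\Big),\qquad k(z)=\frac1{2\pi\ii}\int_\Sigma\frac{\chi_0(y)j(y)}{y-z}\,dy.$$
It is a bounded holomorphic matrix times $\mathcal L(k)$. So it has jump $\mathcal L(\chi_0j)$, and it is $o(|z-t|^{-1})$ at $t$ because $\theta>-1$. By \eqref{mom}, it equals $({\rm Id}+O(1/n))N$ on the boundary circle.

\smallskip

{\em Conclusion.} Let $R$ be $S$ times the inverse of the parametrix. Its jumps lie on a fixed contour, and differ from ${\rm Id}$ by $O(1/n)$ in $L^1\cap L^\infty$. For large $n$, the associated singular integral equation is solved by a Neumann series, and $R^{(1)}=O(1/n)$. Reversing the transformations, under which the singularity at $t$ becomes removable, we obtain $Y$. Hence $\tau_n\ne0$ and $T^{(1)}=N^{(1)}+R^{(1)}$. The lemma follows from \eqref{N1}. \qed

\section{Proof of Theorem B}

In this section $\b=1-\a$ and $n$ is odd. By Theorem A we may suppose $\a>1/2$, and we keep the notation $\eps=2-1/\a$. Let $\eps_n$ solve $\eps e^{2n\eps}=32n^2$. Then
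\begin{equation}\label{epsn}
2n\eps_n=3\log n-\log\log n+\log(64/3)+o(1).
\end{equation}
Consider the window $W_n=(0,\eps_n+1/n]$, which lies in regime (b) for large $n$. We have $nE(t)\le nE(t_0)=2n\eps+o(1)$. By \eqref{Lb},
\begin{equation}\label{L0}
\La\ \sim\ \frac{\eps\,e^{2n\eps}}{32n^2}\qquad\text{at }x=0,
\end{equation}
and $o(1)\le\La\le e^2+o(1)$ for all $\eps\in W_n$ and $x\ge0$. So Lemma \ref{Asym} applies throughout. In particular, along zeroes of $\De_{n+1}$ we must have $t\to0$ and $\La\to1$. We need to know in which direction these zeroes are crossed.

\begin{Lemm}\label{Cross}
Let $n$ be odd and large, $\eps\in W_n$ and $x\ge0$. If $\De_{n+1}(x)=0$, then $\partial_x(\De_{n+1}/\De_n)>0$ at this point. If moreover $x=0$, then $\partial_\eps(\De_{n+1}/\De_n)<0$.
\end{Lemm}

We postpone its proof. There is an odd $n_1$ such that the following hold for all odd $n\ge n_1$.

\smallskip

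(1) {\em For $\eps\in W_n$, one has $\De_n>0$ on $[0,\infty)$.} Indeed $\De_n$ does not vanish by Lemma \ref{Asym}, and it is positive for small $\eps$ by Proposition \ref{Pos}.

\smallskip

(2) {\em The function $\eps\mapsto\De_{n+1}(0)$ has a unique zero $\eps_n^*$ in $W_n$. It is positive before and negative after this zero, and $\eps_n^*=\eps_n+o(1/n)$.} The function is positive for small $\eps$. It is negative at the right end of $W_n$, where $\La\to e^2$. Uniqueness comes from Lemma \ref{Cross}, and the location from \eqref{L0}.

\smallskip

(3) {\em For $\eps\le\eps_n^*$, one has $\De_{n+1}>0$ on $(0,\infty)$.} Indeed $\De_{n+1}(0)\ge0$, and $\De_{n+1}'>0$ at every zero in $[0,\infty)$.

\smallskip

(4) {\em One has $\eps_n^*\in W_{n+2}$ and $\eps_{n+2}^*<\eps_n^*$.} By \eqref{epsn} and (2), each of these two numbers belongs to the window of the other. Apply Lemma \ref{Asym} with index $n+2$ at $\eps=\eps^*_{n+2}$ and $x=0$. Since $\De_{n+3}(0)=0$, we have $\La=q^{-2}+O(1/n)$. Hence $\De_{n+1}(0)$ has the sign of
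$$1-q^{-4}+O(1/n)=4\eps+O(1/n),$$
which is positive since $n\eps\to\infty$. We conclude by (2).

\smallskip

Now let $n$ be odd and much larger than $n_1$. Suppose that $\eps\le\eps_n^*$. By (1), (3) and (4), the functions $\De_{n_1},\dots,\De_{n+2}$ are positive on $(0,\infty)$. So are the $\De_k$ with $k<n_1$, by Proposition \ref{Pos}, since $\eps_n^*\to0$. Hence $f_\a$ is $\RR_{n+2}$.

Suppose next that $\eps>\eps_n^*$. By (4), the intervals $(\eps_k^*,\eps_k+1/k]$ with $k$ odd and $n_1\le k\le n$ cover $(\eps_n^*,\eps_{n_1}^*]$. On each of them $\De_{k+1}(0)<0$, so $f_\a$ is not $\RR_{n+1}$. There remain the values $\eps\ge\eps_{n_1}^*$. For $\a>\a_*$, the property fails at order two by \cite{FS}. The other values of $\a$ form a compact subset of $(1/2,1)$. At each of them some order fails by Theorem A, and failure at a given order is an open condition. So one fixed order fails on the whole compact set, and $f_\a$ is not $\RR_{n+1}$ once $n$ is large.

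Thus $\RR_{n+1}$ and $\RR_{n+2}$ are both equivalent to $\a\le1/(2-\eps_n^*)$. By (2) and Proposition \ref{Pos}, this number is the smallest zero in $(0,1)$ of $\a\mapsto\De_{n+1}(0)$, which is the determinant \eqref{crit} up to sign. It equals $1/2+\eps_n/4+o(1/n)$, and \eqref{epsn} gives the expansion. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{Cross}.} We argue along a sequence of zeroes. Then $t\to0$, $\La\to1$, and $n\eps\to\infty$ by \eqref{Lb}. Keep $V$, $\Om$ and the contours fixed, and replace $\psi=0$ by
$$\psi_\eta=-\eta(z-t)\qquad\text{or, if $x=0$,}\qquad\psi_\eta=c^p\big((z-t)^{p-\eta/(2n)}-(z-t)^p\big).$$
Up to positive factors in the determinants, the first choice changes $x$ into $x+\eta/c$. The second changes $\eps$ into $\eps+\eta/(2n)$ and keeps $x=0$. Repeat the construction of Lemma \ref{Asym}, with $\La$ defined by \eqref{lam}. For fixed $n$ it is differentiable in $\eta$ near zero, and a dot will denote the derivative at $\eta=0$.

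We have $\dot\psi=-(z-t)$, respectively $\dot\psi=-I^{-1}(z-t)^p\log(z-t)$. In both cases $|\dot\psi|\le C(1+|z|)^3$. Separating the real and imaginary parts of $\dot\psi_\pm$ on $\Sigma$ gives
$$|\dot{\jmath}|\ \le\ C(t-z)|j|+C(t-z)^pe^{-n\Re\Om}.$$
By \eqref{Lb} and \eqref{mom}, it follows that $\int_\Sigma|\dot{\jmath}|=O(1/(n\eps))=o(1)$. So $\dot\lambda\to0$, and
$$\dot\La=\frac{r(t)}{\pi\ii}\int_\gamma\frac{\dot\psi(y)\,dy}{r_+(y)(y-t)}+o(1)\ \longrightarrow\ \frac1\pi\int_{-1}^1\frac{\dot\psi_*(\ii y)}{\ii y}\,\frac{dy}{\sqrt{1-y^2}}\cdot$$
Here $\dot\psi_*(z)=-z$, respectively $-z^2\log z$, and we have moved $\gamma$ onto $[-\ii,\ii]$ in the limit. The last integral equals $-1$, respectively $+1$.

The same bounds show that the derivatives of the jumps of $R$ are $o(1)$ on the three circles, and exponentially small in $L^1\cap L^\infty$ elsewhere. Differentiating the Neumann series gives $\dot R^{(1)}=o(1)$. Since $1-q^2\La\to0$, we obtain from \eqref{N1}
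$$-\dot T^{(1)}_{12}=-\dot\La/4+o(1),$$
which tends to $1/4$, respectively $-1/4$. As $T^{(1)}_{12}=0$ at $\eta=0$, these are the signs of the required derivatives. \qed

\section{Proof of Theorem C}

Write $f=f_\a$ and $p=1/\a\in(1,3/2)$. On the whole line, $\a f$ is a stable density and $\int_\rl e^{sx}f(x)\,dx=pe^{s^p}$ for $\Re s\ge0$. We recall from \cite[Section 3]{FS} that $f$ has a unique mode $x_0>0$, that $f'>0$ on $[0,x_0)$, and that $f$ is log-concave on $[x_0,\infty)$. So $f^{-\kappa}$ is convex on $(0,\infty)$ if and only if
$$ff''/f'^2-1\ \le\ \kappa\qquad\text{on }[0,x_0).$$
The left-hand side equals $\kappa_\a>0$ at zero, which gives the only if part. By the log-convexity of the Gamma function,
$$1+\kappa_\a=\frac{(3\a-1)(3\a-2)}{(2\a-1)^2}\,\frac{\Ga(2-2\a)^2}{\Ga(1-\a)\Ga(3-3\a)}\ <\ 2.$$

Suppose that the if part fails. Then there is $\kappa\in(\kappa_\a,1)$ such that $f/f'+\kappa x$ has a negative derivative somewhere in $(0,x_0)$. This function has a positive derivative at zero and tends to $+\infty$ at $x_0$. So it crosses some level $a>0$ three times. The function
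$$h=f+(\kappa x-a)f'$$
then has three sign changes in $(0,x_0)$. It has a fourth one, because $h(x_0)>0$ while $h<0$ near $+\infty$ by log-concavity. We will show that $h$ has at most three sign changes on $\rl$.

The Laplace transform of $h$ is $pe^{s^p}Z(s)$, with $Z(s)=1-\kappa+as-\kappa ps^p$. Set $\omega=\pi(p-1)\in(0,\pi/2)$. For $v>0$,
$$Z(-v+\ii0)=1-\kappa-A+Be^{\ii\omega},\qquad A=av,\quad B=\kappa pv^p.$$
Its argument $\vartheta(v)$ lies in $(0,\pi)$, with limits $0$ at zero and $\omega$ at infinity. By the argument principle, $Z$ has exactly one zero $s_0$ in $\CC\setminus(-\infty,0]$, and $s_0>0$. The function $\log(e^{s^p}Z(s)/(s_0-s))$ is holomorphic in this domain and is $O(1+|s|^p)$. By Cauchy's formula, its second derivative is
\begin{equation}\label{xi}
2\int_0^\infty\frac{\xi(v)\,dv}{(s+v)^3},\qquad\text{where}\quad\xi(v)=\frac{v^p\sin\omega-\vartheta(v)}\pi\cdot
\end{equation}

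We claim that $\{\xi'<0\}$ is an interval, possibly empty. With $Q(v)=|Z(-v+\ii0)|^2$, a direct computation shows that
$$\xi'(v)<0\quad\Longleftrightarrow\quad Q(v)<\kappa\big(p(1-\kappa)-(p-1)A\big).$$
The right-hand side is affine in $v$. On the interval where it is positive we have $1-\kappa-A>-A/p$, and hence
\begin{align*}
\tfrac12v^2Q''&=A^2-2pAB\cos\omega+p^2B^2+p(p-1)B\big((1-\kappa-A)\cos\omega+B\big)\\
&\ge A^2-(3p-1)AB\cos\omega+p(2p-1)B^2.
\end{align*}
This quadratic form has discriminant $(p-1)^2-(3p-1)^2\sin^2\omega<0$. So $Q$ is convex on that interval, which proves the claim.

Since $0<\vartheta<\pi$, the function $\xi$ drops by less than 1 on the interval $\{\xi'<0\}$. Therefore, almost everywhere,
$$\lfloor\xi(v)\rfloor=\sum_{k\ge1}{\bf 1}_{\{v>v_k\}}-{\bf 1}_{\{v>v_*\}}$$
for some $v_*\ge0$ and $v_k>0$. If there is no downward jump, we take $v_*=1$ and include it among the $v_k$. As $v_k$ has order $k^\a$, the series $\sum v_k^{-2}$ converges. Splitting $\xi$ into its integer and fractional parts in \eqref{xi}, we get real constants $C,b$ such that
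$$e^{s^p}Z(s)=C\,(s-s_0)(s+v_*)\,S(s)\,\Pi(s),$$
where
$$\Pi(s)=e^{bs}\prod_{k\ge1}\frac{e^{s/v_k}}{1+s/v_k},\qquad S(s)=\exp\int_0^\infty\Big(\frac1{s+v}-\frac1{1+v}\Big)\{\xi(v)\}\,dv.$$

By Schoenberg's theorem \cite[Chapter 7]{Karl}, $\Pi$ is the Laplace transform of a smooth P\'olya frequency density, and convolution with it does not increase the number of sign changes. Since $0\le\{\xi\}\le1$, the factor $S$ is a Stieltjes function \cite[Theorems 6.10 and 7.3]{SSV}. On the line $\Re s=1$ it is thus a bounded pointwise limit of finite sums $\sum_i\mu_i/(s+u_i)$ with $\mu_i,u_i>0$. The factor $\Pi$ decays faster than any power on this line. By Laplace inversion and passage to the limit, it is enough to count sign changes when $S$ is such a sum. In that case
$$(s-s_0)(s+v_*)S(s)=c_1s+c_0+\sum_i\frac{\mu_i(u_i+s_0)(u_i-v_*)}{s+u_i}\cdot$$
The last sum is the transform of an exponential sum on $(-\infty,0)$, which has at most one sign change by Descartes' rule. The term $c_1s+c_0$ is the transform of a combination of $\delta_0$ and $\delta_0'$. This combination is a limit of step functions with two steps on $(0,\eta)$ as $\eta\to0$, and these add at most two sign changes. Hence $h$ has at most three sign changes, a contradiction. \qed

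\section{Further remarks}

\subsection{Inequalities for the Mittag-Leffler function}
Let $\mathcal E=E_{\a,\a+\b}$ be the two-parameter Mittag-Leffler function, so that $\mathcal E(z)=\int_0^\infty e^{zx}f_{\a,\b}(x)\,dx$. The generalized entropies of \cite{FS} come from the inequality $\mathcal E\mathcal E''\le2\mathcal E'^2$. It is the case $n=2$, $l=0$ of the following.

\begin{Propo}
If $f_{\a,\b}$ is $\RR_n$, in particular if $\a\le1/2$, then for all $z\in\rl$ and all integers $l\ge0$,
$$(-1)^{n(n-1)/2}\det\left[\frac{\mathcal E^{(l+i+j)}(z)}{(l+i+j)!}\right]_{0\le i,j<n}\ \ge\ 0.$$
\end{Propo}

\proof The function $F(x)=e^{zx}f_{\a,\b}(x)$ is $\RR_n$. For real $l>0$,
$$\int_0^\infty\frac{u^{l+i+j}F(u)}{\Ga(l+i+j+1)}\,du=\int_0^\infty\!\!\int_0^\infty\frac{x^{l+i-1}}{\Ga(l+i)}\,F(x+y)\,\frac{y^j}{j!}\,dx\,dy.$$
The continuous Cauchy--Binet formula and the positivity of Vandermonde determinants give the sign. The case $l=0$ follows by continuity. \endproof

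\subsection{A conjecture}
The characterization of Theorem B holds for $n=2$ by \cite{FS}, and for all $n\ge n_0$ by the present paper. The finitely many remaining orders are out of reach of the asymptotic method, and we expect no exception among them.

\begin{Conj}
Theorem {\em B} holds with $n_0=2$. In particular, $f_\a$ is $\RR_3$ if and only if $\a\le\a_*$.
\end{Conj}

\begin{thebibliography}{10}

\bibitem{BL}
M.~Bertola and S.~Y.~Lee. First colonization of a hard-edge in random matrix theory. arXiv:0804.1111.

\bibitem{CLV}
P.~A.~Clarkson, A.~F.~Loureiro and W.~Van Assche. Unique positive solution for an alternative discrete Painlev\'e I equation. arXiv:1508.04916.

\bibitem{DHK}
A.~Dea\~no, D.~Huybrechs and A.~B.~J.~Kuijlaars. Asymptotic zero distribution of complex orthogonal polynomials associated with Gaussian quadrature. arXiv:1001.2219.

\bibitem{Deift}
P.~Deift. {\em Orthogonal polynomials and random matrices: a Riemann--Hilbert approach.} Courant Lecture Notes 3, 1999.

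\bibitem{FS}
R.~A.~C.~Ferreira and T.~Simon. On the log-concavity of the Wright function. arXiv:2212.07974.

\bibitem{FIK}
A.~S.~Fokas, A.~R.~Its and A.~V.~Kitaev. The isomonodromy approach to matrix models in 2D quantum gravity. {\em Comm. Math. Phys.} {\bf 147}, 395--430, 1992.

\bibitem{Karl}
S.~Karlin. {\em Total positivity, Vol. I.} Stanford University Press, 1968.

\bibitem{Kwas}
M.~Kwa\'snicki. A new class of bell-shaped functions. {\em Trans. Amer. Math. Soc.} {\bf 373}, 2255--2280, 2020.

\bibitem{SSV}
R.~L.~Schilling, R.~Song and Z.~Vondra\v{c}ek. {\em Bernstein functions.} Second edition, De Gruyter, 2012.

\bibitem{TS}
T.~Simon. Total positivity in stable semigroups. arXiv:1412.0132.

\end{thebibliography}

\end{document}
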